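\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{The $dd^{\J}$-lemma, fundamental groups and nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalcanti showed that the $dd^{\J}$-lemma of generalized complex geometry does not imply formality. We prove that from dimension six on it puts no restriction at all on the fundamental group, and that in dimension four the only restriction is that $b_1$ be even. We also settle his conjecture that a nilmanifold satisfying the lemma is a torus: it is true for invariant structures, and false in general in every even dimension from four on. Finally, we construct a simply-connected example with $b_3=1$. The main tool is a Lefschetz criterion for the $dd^{\J}$-lemma on manifolds whose type changes.
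\end{abstract}

\maketitle

\section*{Introduction}

A generalized complex structure $\J$ on a manifold $M^{2n}$ splits the complex differential forms into spaces $\U^k$, $|k|\le n$, and the exterior derivative into $\del:\U^k\to\U^{k+1}$ and $\delbar:\U^k\to\U^{k-1}$. Put $d^{\J}=-i(\del-\delbar)$.

\begin{definition}
The {\it $dd^{\J}$-lemma} holds on $M$ if
$$\im d\cap\ker d^{\J}=\im d^{\J}\cap\ker d=\im dd^{\J}.$$
\end{definition}

On a compact complex manifold this is the $dd^c$-lemma, which implies formality \cite{DGMS}. On a compact symplectic manifold it is equivalent to the hard Lefschetz property (\cite{Me}, \cite[Chapter 5]{C1}). Cavalcanti \cite{C1,C2} used symplectic blow-ups to show that the $dd^{\J}$-lemma does not imply formality, and Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM} found a simply-connected example in the least possible dimension, eight.

These examples are Lefschetz manifolds, so they keep much of the topology of K\"ahler manifolds. Their odd Betti numbers are even. Their fundamental groups carry a nondegenerate skew form on $H^1$ which factors through the cup product (see \cite{JR}). We ask how much of this is due to the $dd^{\J}$-lemma itself. All our manifolds are connected, and all structures are {\it untwisted}.

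\medskip
{\it What does the $dd^{\J}$-lemma say about the fundamental group?}

\begin{main}\label{A}
Let $G$ be a finitely presented group and $n\ge2$. There is a compact generalized complex $2n$-manifold which satisfies the $dd^{\J}$-lemma and has fundamental group $G$ if and only if $n\ge3$ or $b_1(G)$ is even.
\end{main}

So every obstruction to formality that can be read from a fundamental group is compatible with the lemma. For example, the integral $3\times3$ Heisenberg group occurs in dimension four and $\Z$ occurs in dimension six. Neither occurs, in any dimension, for a complex or a symplectic structure satisfying the lemma.

\medskip
{\it Is a nilmanifold satisfying the $dd^{\J}$-lemma a torus?}
\medskip

This is Conjecture 4.1 of \cite{C1}, where invariance of the structure appears as an optional hypothesis. The answer is yes for symplectic structures \cite{BG} and for complex structures \cite{DGMS,Ha}. It is also known that only tori carry invariant generalized K\"ahler structures \cite{C3}.

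\begin{main}\label{B}
\begin{enumerate}
\item A nilmanifold with an invariant generalized complex structure satisfying the $dd^{\J}$-lemma is a torus.
\item A $4$-dimensional nilmanifold has a generalized complex structure satisfying the $dd^{\J}$-lemma if and only if $b_1$ is even. There are nontoroidal nilmanifolds with such a structure in every even dimension at least four.
\end{enumerate}
\end{main}

{\it Are the odd Betti numbers even?}
\medskip

Only one congruence survives. It is a relative of Gualtieri's parity constraints for generalized K\"ahler manifolds \cite{Gu2}.

\begin{main}\label{C}
Consider compact generalized complex $2n$-manifolds satisfying the $dd^{\J}$-lemma.
\begin{enumerate}
\item If $n$ is even, then $b_1+b_3+\dots+b_{n-1}$ is even.
\item For $n\ge3$, every choice of parities for the $b_j$, with $j<n$ odd, is realized, provided that it obeys (1) and makes $b_1$ odd.
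\item For some $n$ there is a simply-connected example with $b_3=1$.
\end{enumerate}
\end{main}

Our examples are symplectic away from a submanifold $D$ of codimension two. They come from the surgery of Cavalcanti and Gualtieri \cite{CG}, which was developed in \cite{BL,GH,To} and usually gives twisted structures. The $\delbar$-cohomology near $D$ was studied in dimension four in \cite{C4}. What we add is Theorem \ref{criterion}. It asks for the Lefschetz property only on those classes of $M\setminus D$ which have compactly supported representatives, so the classes detected by $D$ escape it. Fundamental groups are controlled by Gompf's method \cite{Go}, and the last Lefschetz kernel is removed by Cavalcanti's method of blowing up surfaces.

Section \ref{filtrations} contains two algebraic lemmas and Section \ref{obstructions} proves the negative statements above. We prove the criterion in Section \ref{typechange} and prepare the symplectic building blocks in Section \ref{blocks}. The last three sections contain the examples.

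\section{The $dd^{\J}$-lemma and Filtrations}\label{filtrations}

Cohomology has complex coefficients unless we say otherwise. We use the following facts from \cite{Gu1} and \cite[Chapters 2, 4 and 5]{C1}.

Let $L$ be the $i$-eigenbundle of $\J$ and $U^n$ the canonical bundle. Then $\U^{n-j}$ consists of the sections of $U^{n-j}=\wedge^j\bar L\cdot U^n$. We say that forms in $\U^k$ have {\it weight} $k$. Weights add in products, change sign under conjugation, and are raised by one by sections of $L$. The forms of odd weight are either all the odd forms or all the even forms. The Mukai pairing $(\cdot,\cdot)$ pairs $U^k$ perfectly with $U^{-k}$ and trivially with the other summands. On a compact manifold $\int(d\varphi,\psi)=\pm\int(\varphi,d\psi)$, and the induced pairing on $H(M)$ is nondegenerate.

Where the structure is given by $e^\sigma$, with $\sigma=B+i\omega$ closed and $\omega$ symplectic,
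\begin{equation}\label{degree}
\U^{\ge k}=e^\sigma\,\Omega^{\le n-k}.
\end{equation}

Let $HH^k$, $HH^{\ge k}$ and $HH^{\le k}$ be the spaces of de Rham classes with a representative in $\U^k$, $\U^{\ge k}$ and $\U^{\le k}$. If the $dd^{\J}$-lemma holds, then $H(M)=\oplus HH^k$, $HH^{\ge k}=\oplus_{j\ge k}HH^j$, and every $\delbar$-class has a closed representative. We need a converse, which is a version of \cite[5.21]{DGMS}.

\begin{lemma}\label{strict}
A compact generalized complex manifold satisfies the $dd^{\J}$-lemma if, for all $k$,
\begin{enumerate}
\item[(a)] every exact form in $\U^{\ge k}$ lies in $d\,\U^{\ge k+1}$;
\item[(b)] $HH^{\ge k}+HH^{\le k-1}=H(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class in $HH^{\ge k}\cap HH^{\le k-1}$ is orthogonal to $HH^{\ge1-k}+HH^{\le-k}=H(M)$, so it vanishes. The components of an exact $d^{\J}$-closed form are closed, and by this remark they are exact.

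Let $\varphi\in\U^k$ be exact. By (a) and its conjugate, $\varphi=d\psi=d\psi'$ with $\psi\in\U^{\ge k+1}$ and $\psi'\in\U^{\le k-1}$. By (b), $\psi-\psi'=c+c'+d\eta$ with $c\in\U^{\ge k+1}$ and $c'\in\U^{\le k}$ closed. Then $\psi_{k+1}=c_{k+1}+\del\eta_k+\delbar\eta_{k+2}$ and $\delbar c_{k+1}=0$, so
$$\varphi=\delbar\psi_{k+1}=\delbar\del\eta_k\in\im dd^{\J}.$$
This proves $\im d\cap\ker d^{\J}=\im dd^{\J}$. The other equality follows by applying the operator which is $i^k$ on $\U^k$, since it exchanges $d$ and $d^{\J}$ up to sign.
\end{proof}

\begin{definition}
A finite dimensional graded space $V$ with an operator $\omega$ of degree two is {\it Lefschetz with centre $n$} if $\omega^m:V^{n-m}\to V^{n+m}$ is an isomorphism for all $m\ge0$. A {\it Lefschetz subspace} is an invariant graded subspace which is Lefschetz with the same centre.
\end{definition}

\begin{lemma}\label{opposed}
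If $V$ is Lefschetz with centre $n$, then for every $k$
$$V=e^{i\omega}V^{\le n-k}\oplus e^{-i\omega}V^{\le n+k-1}.$$
\end{lemma}

\begin{proof}
By the Lefschetz decomposition we may take $V=\C[\omega]/(\omega^{m+1})$, with $1$ in degree $n-m$. The two truncations consist of the polynomials of degree less than $p$ and less than $q$, where $p+q=m+1$. So it is enough to show that the summands meet trivially. Suppose $e^{2i\omega}P\equiv Q$ modulo $\omega^{p+q}$, with $\deg P<p$ and $\deg Q<q$. Differentiating $q$ times gives $(2i+d/d\omega)^qP\equiv0$ modulo $\omega^p$. Hence $P=0$ and $Q=0$.
\end{proof}

Two filtrations related in this way split $V$ as the direct sum of the spaces $e^{i\omega}V^{\le n-k}\cap e^{-i\omega}V^{\le n+k}$. For the cohomology of a Lefschetz manifold $F$ these are the $HH^k(F)$, by \eqref{degree}. Therefore {\it a Lefschetz subspace of $H(F)$ is the sum of its intersections with the $HH^k(F)$}.

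\section{Two Obstructions}\label{obstructions}

\begin{proof}[Proof of Theorem \ref{C} (1)]
For $n$ even the Mukai pairing is symmetric. The operator which is $i^k$ on $HH^k$ is real and orthogonal, and it squares to $-1$ on the sum $V$ of the $HH^k$ with $k$ odd. So the real form of $V$ has signature $(p,q)$ with $p$ and $q$ even.

If $V=H^{od}(M)$, then $p=q=b_1+b_3+\dots+b_{n-1}$ and we are done. If $V=H^{ev}(M)$, then $p-q=\pm\operatorname{sign}(M)$. A generalized complex manifold is almost complex \cite{Gu1}, so Hirzebruch's congruence $\chi(M)\equiv(-1)^{n/2}\operatorname{sign}(M)$ modulo $4$ applies \cite[p.~777]{Hi}. It gives $\chi(M)\equiv p+q=\dim H^{ev}(M)$ modulo $4$. Thus $\dim H^{od}(M)=2(b_1+b_3+\dots+b_{n-1})$ is divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (1)]
Let $\mathfrak g$ be the nilpotent Lie algebra of $M$. In this proof $L$ and $U^k$ denote spaces of invariant sections. The Courant bracket makes $L\oplus\bar L$ into the nilpotent Lie algebra $(\mathfrak g\ltimes\mathfrak g^*)\otimes\C$, with $L$ and $\bar L$ as subalgebras. A generator $\rho$ of $U^n$ is closed \cite[Theorem 3.2]{C1}.

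For $x\in\bar L$ the form $\del(x\rho)$ is a multiple of $\rho$. It vanishes because $\int(d(x\rho),\bar\rho)=0$. The expression of the bracket in terms of $d$ gives, for $x,y\in\bar L$,
\begin{equation}\label{bracket}
[x,y]\rho=d(xy\rho)+x\,d(y\rho)-y\,d(x\rho).
\end{equation}
Its component of weight $n-1$ is $[x,y]\rho=\del(xy\rho)$. Equation \eqref{bracket} also shows that $\mathfrak z=\{x\in\bar L:d(x\rho)=0\}$ is a subalgebra.

The codimension of $\mathfrak z$ is the rank of $\delbar:U^{n-1}\to U^{n-2}$. Transposing with the Mukai pairing and conjugating, this is the rank of $\del:U^{n-2}\to U^{n-1}$, which is $\dim[\bar L,\bar L]$.

If $x\in\mathfrak z\cap[\bar L,\bar L]$, then $x\rho$ is $\del$-exact and $\delbar$-closed. By the $dd^{\J}$-lemma it is $\delbar$-exact, so $x\rho=df\wedge\rho$ for some function $f$. The coefficients of $df$ in an invariant coframe have zero mean, hence $x=0$.

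Therefore $\bar L=\mathfrak z\oplus[\bar L,\bar L]$. A nilpotent Lie algebra is generated by any complement of its derived algebra, so $\mathfrak z=\bar L$. Thus $\bar L$ and $L$ are abelian. The form $\langle[x,y],z\rangle$ on $L\oplus\bar L$ is alternating and vanishes when two arguments lie in the same summand. So it is zero, and $\mathfrak g$ is abelian.
\end{proof}

\section{Type Change and the Lefschetz Property}\label{typechange}

Let $(F,\omega_F)$ be a compact symplectic manifold of dimension $2n-4$ with the Lefschetz property, possibly a point. Let $T$ be an elliptic curve with flat coordinate $w=u+iv$. Let $N_0$ be an open disc bundle in a flat Hermitian line bundle over $T$, with fibre coordinate $z=e^{s+i\theta}$, defined up to constant unit factors. On $N=N_0\times F$ we have the generalized complex structure given by
\begin{equation}\label{model}
(z+dz\wedge dw)\,e^{i\omega_F}=z\,e^{\sigma_0},\qquad\sigma_0=\frac{dz}z\wedge dw+i\omega_F.
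\end{equation}
It is the product of $F$ with the model of \cite{CG}. We give $D=\{z=0\}=T\times F$ the product structure $dw\wedge e^{i\omega_F}$.

\begin{definition}
A compact generalized complex manifold $M$ is {\it standard along $D$} if it contains such an $N$ as an open set, and its structure on $M^\circ=M\setminus D$ is $e^\sigma$ for a closed form $\sigma=B+i\omega$ extending $\sigma_0$.
\end{definition}

The forms $t=dw,\ 1,\ dw\wedge d\bar w,\ d\bar w$ on $T$ have weights $1,0,0,-1$. Let $\cH^j\subset H(D)$ be spanned by the classes $t\wedge f$ of total weight $j$, with $f$ in some $HH^l(F)$. Then $H(D)=\oplus\cH^j$.

Condition (a) of Lemma \ref{strict} holds on $D$. Indeed, by the K\"unneth formula for elliptic complexes every $\delbar$-class on $D$ has a closed representative. If $d\psi\in\U^{\ge k}$ and the lowest component $\psi_j$ has $j\le k$, then $\delbar\psi_j=0$. So $\psi_j=c+\delbar\eta$ with $c\in\U^j$ closed, and subtracting $c+d\eta$ from $\psi$ raises $j$.

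\begin{lemma}\label{local}
Let $p:N\to D$ be the projection and let $r$ be the restriction of forms to $D$. Then $p^*$ and $r$ preserve weights. If $\varphi\in\U^{\ge k}(N)$ is closed and $r\varphi=0$, then $\varphi\in d\,\U^{\ge k+1}(N)$.
\end{lemma}

\begin{proof}
The form $\rho_0=z+dz\wedge dw$ is annihilated by $\del_{\bar z}$, $\del_{\bar w}$ and $z\del_z-dw$. So on $N_0$ the forms
$$dw=\del_z\cdot\rho_0,\qquad1=\del_w\cdot dw,\qquad dw\wedge d\bar w=(\bar z\del_{\bar z}-d\bar w)\cdot dw$$
have weights $1,0,0$, and $d\bar w$ has weight $-1$. Hence $p^*$ preserves weights. So do the maps $m_\tau:z\mapsto\tau z$ for $0<\tau\le1$, as they preserve the structure. Letting $\tau\to0$, so does $p^*r$, and therefore $r$.

Let $E=z\del_z+\bar z\del_{\bar z}$. Then $\xi=E-dw$ is a section of $L$, and its anticommutator with $d$ is the Lie derivative along $E$. Since $r(\xi\cdot\varphi)=0$, the integral
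$$\psi=\int_0^1m_\tau^*(\xi\cdot\varphi)\,\frac{d\tau}\tau$$
defines a smooth form in $\U^{\ge k+1}$, and $d\psi=\varphi-p^*r\varphi=\varphi$.
\end{proof}

Let $Y\cong T^3\times F$ be a level set of $|z|$. Then
$$H(Y)=H(N\setminus D)=H(D)\oplus d\theta\wedge H(D),\qquad\sigma|_Y=i\,d\theta\wedge dw+i\omega_F.$$
Choose a function $\chi(|z|)$ with compact support in $N$ and equal to $1$ near $D$. The map $\delta(y)=[d\chi\wedge y]$ is the connecting map in both exact sequences
\begin{gather*}
H(M^\circ)\to H(Y)\stackrel{\delta}{\to}H_c(M^\circ)\to H(M^\circ),\\
H(M)\to H(D)\stackrel{\delta}{\to}H_c(M^\circ)\to H(M).
\end{gather*}
Let $\cL\subset H(Y)$ and $R\subset H(D)$ be the images of the first maps, so that $R=\cL\cap H(D)$. The space $\cL$ is a graded subalgebra containing $[\sigma]$. By Poincar\'e duality it is its own annihilator.

We write $H_!(M^\circ)$ for the image of $H_c(M^\circ)$ in $H(M^\circ)$, which is the kernel of the restriction to $Y$. Integration pairs $H_!^j$ perfectly with $H_!^{2n-j}$, and $H^0_!=0$.

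\begin{theorem}\label{criterion}
Let $M^{2n}$ be standard along $D=T\times F$. Then $M$ satisfies the $dd^{\J}$-lemma if
\begin{enumerate}
\item $(H_!(M^\circ),\omega)$ is Lefschetz with centre $n$;
\item $R=\oplus_j(R\cap\cH^j)$;
\item $\dim(dw\wedge R)\ge\dim H(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify the conditions of Lemma \ref{strict}. By \eqref{degree} we have the following.
\begin{itemize}
\item[($*$)] A closed form in $\U^{\ge k}$ with compact support in $M^\circ$ has its class in $e^\sigma H_c^{\le n-k}(M^\circ)$. If this class is zero, the form has a primitive in $\U^{\ge k+1}$ with compact support in $M^\circ$.
\end{itemize}

{\it Step 1: leading terms.} For $x\in\cH^j$ the class $e^{-\sigma}x\in H(Y)$ has degree at most $n-j$. Let $\ell(x)$ be its component of degree $n-j$, and extend $\ell$ linearly. We claim that $\ell^{-1}(\cL)=R$.

For $f\in HH^l(F)$ let $f'$ be the component of $e^{-i\omega_F}f$ of degree $n-2-l$. By \eqref{degree}, $f\mapsto f'$ is an isomorphism $HH^l(F)\to H^{n-2-l}(F)$. For $t=dw,\ 1,\ dw\,d\bar w,\ d\bar w$ the class $\ell(t\wedge f)$ is, respectively,
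$$dw\,f',\qquad-i\,d\theta\,dw\,f',\qquad dw\,d\bar w\,f',\qquad-i\,d\theta\,dw\,d\bar w\,f'.$$
So $\ell$ is an isomorphism from $H(D)$ to $I\oplus d\theta\wedge I$, where $I=dw\wedge H(D)$. By (2), $\ell(R)\subset\cL$.

Put $b=\dim H(F)$ and $c=\dim(dw\wedge R)$. The space $I$ has dimension $2b$, is the kernel of $dw\wedge$, and is its own annihilator in $H(D)$. If $x+d\theta\wedge y\in\cL$ with $x,y\in I$, then $y\in R^\perp$, and if $y=0$ then $x\in R$. Hence
$$\dim\ell^{-1}(\cL)\le\dim(R\cap I)+\dim(R+I)^\perp=(\dim R-c)+(2b-c).$$
By (3) this is at most $\dim R$, which proves the claim.

\smallskip
{\it Step 2: condition (a).} Let $\varphi\in\U^{\ge k}$ be exact. We are free to change it by elements of $d\,\U^{\ge k+1}$. We have $r\varphi=dy$ with $y\in\U^{\ge k+1}(D)$, and subtracting $d(\chi p^*y)$ we get $r\varphi=0$. Subtracting $d(\chi\psi)$, with $\psi$ from Lemma \ref{local}, we make $\varphi$ vanish near $D$.

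As $\varphi$ is exact on $M$, its class in $H_c(M^\circ)$ is $\delta(x)$ for some $x=\sum x_j$ with $x_j\in\cH^j$. Discard those $x_j$ which lie in $R$. If any remain, let $j$ be the least index left. The component of $e^{-\sigma}[\varphi]=\delta(e^{-\sigma}x)$ of degree $n-j+1$ is $\delta\ell(x_j)$, which is nonzero by Step 1. So $j\ge k+1$ by ($*$). In either case $x$ is represented by a closed form in $\U^{\ge k+1}(D)$, and ($*$) gives a primitive in $\U^{\ge k+1}$ for $\varphi-d(\chi p^*x)$.

\smallskip
{\it Step 3: condition (b).} Let $V=HH^{\ge k}(M)+HH^{\le k-1}(M)$. Take a class in $R\cap\cH^j$, represented by $x\in\U^j(D)$. By ($*$), $d(\chi p^*x)=d\eta$ with $\eta\in\U^{\ge j}$ compactly supported in $M^\circ$. So $[x]$ extends to a class in $HH^{\ge j}(M)$. By conjugation it also extends to a class in $HH^{\le j}(M)$. Using (2), we get $r(V)=R$.

It remains to show that $V$ contains the image of $H_c(M^\circ)$. It contains the image of
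$$V_c=e^\sigma H_c^{\le n-k}+e^{\bar\sigma}H_c^{\le n+k-1}+\delta H(D).$$
Multiplication by $e^B$ is an automorphism of $H_!(M^\circ)$, so by (1) and Lemma \ref{opposed} the space $V_c$ maps onto $H_!(M^\circ)=H_c(M^\circ)/\delta H(Y)$. Thus we only need $\delta(d\theta\wedge t\wedge f)\in V_c$ for each $t\wedge f\in\cH^j$.

For $t=dw,\ 1,\ dw\,d\bar w,\ d\bar w$ put $t'=1,\ d\theta,\ d\bar w,\ d\theta\,d\bar w$. The class $y=t'\wedge e^{-i\omega_F}f$ has degree at most $n-j-1$, and modulo $H(D)$
$$e^\sigma y=(1+i\,d\theta\wedge dw)\wedge t'\wedge f$$
is a nonzero multiple of $d\theta\wedge t\wedge f$. This settles the case $j\ge k$. The case $j\le k-1$ follows by conjugation.
\end{proof}

\begin{remark}\label{products}
If $M$ satisfies (1)--(3), so does $M\times X$ for any compact symplectic $X$ with the Lefschetz property, since $H_!$, $R$ and $H(F)$ are all tensored with $H(X)$.
\end{remark}

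We will meet conditions (2) and (3) in two situations.

\begin{cor}\label{four}
A $4$-manifold which is standard along $T$ satisfies (1)--(3) if the form $\int\alpha\wedge\beta\wedge\omega$ on $H^1_!(M^\circ)$ is nondegenerate.
\end{cor}

\begin{proof}
The hypothesis is (1). If $x\in R$ has degree one, then $\int_Y\sigma\wedge x=\int_Y\bar\sigma\wedge x=0$. So $x$ is orthogonal to $dw$ and $d\bar w$, and $x=0$. Hence $1\in R\subset\cH^0$, which gives (2) and (3).
\end{proof}

\begin{cor}\label{higher}
Conditions (2) and (3) hold if there is a Lefschetz subspace $S\subset H(F)$, with annihilator $S^\perp$, such that
\begin{equation}\label{lagrangian}
\cL\supset\big(H^{ev}(T^3)\otimes S^\perp\big)\oplus\big(H^{od}(T^3)\otimes S\big).
\end{equation}
\end{cor}

\begin{proof}
Both sides have half the dimension of $H(Y)$, so they are equal and $R=(H^{ev}(T)\otimes S^\perp)\oplus(H^1(T)\otimes S)$. The space $S^\perp$ is also a Lefschetz subspace, so (2) follows from the end of Section \ref{filtrations}. Finally, $\dim(dw\wedge R)=\dim S^\perp+\dim S=\dim H(F)$.
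\end{proof}

\section{Filling and Capping}\label{blocks}

\subsection{Filling}
We recast the surgery of \cite{CG,GH} so as to keep track of the twist. Let $(W,\omega)$ be a compact symplectic manifold with boundary $T^3\times F$, on which $\omega$ restricts to $\omega_0+\omega_F$ for a nonzero constant $2$-form $\omega_0$ on $T^3=\R^3/\Z^3$. Let $\lambda\in\Z^3$ be a primitive vector outside $\ker\omega_0$. Choose linear coordinates $(\theta,u,v)$ on $\R^3$ with $\lambda=2\pi\del_\theta$ and $\omega_0=d\theta\wedge du$.

\begin{lemma}\label{filling}
Suppose that the class of $d\theta\wedge dv$ extends over $W$. Let $M$ be obtained by attaching $D^2\times T^2\times F$ to $W$ so that $\lambda$ bounds $D^2$. Then $M$ has a generalized complex structure which is standard along $T^2\times F$ and induces $\omega$ on $W$.
\end{lemma}

\begin{proof}
By the neighbourhood theorem for hypersurfaces, after changing the sign of $v$ if necessary, there is a collar $\{0\le s<\e\}$ of $\del W$ on which
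$$\omega=ds\wedge dv+d\theta\wedge du+\omega_F.$$
This is the imaginary part of $\sigma_0$ in \eqref{model}, where $T=T^3/\R\lambda$. The real part is $ds\wedge du-d\theta\wedge dv$. By hypothesis it extends from a smaller collar to a real closed form $B$ on $W$. Now attach the part $|z|\le1$ of the model.
\end{proof}

We call $M$ the {\it filling} of $W$ along $\lambda$. Its fundamental group is $\pi_1(W)/\langle\!\langle\lambda\rangle\!\rangle$. Since $M^\circ$ retracts onto $W$, we can compute $\cL$ and $H_!$ as the image and the kernel of $H(W)\to H(\del W)$.

\subsection{Capping}
The Kummer construction lets us kill loops without losing classes of degree two.

\begin{lemma}\label{kummer}
Let $A$ be a product of $m\ge1$ symplectic $2$-tori. There is a compact symplectic manifold $K^{2m+2}$ containing $A$, with trivial normal bundle, such that the complement $K^\circ$ of a tubular neighbourhood of $A$ is simply connected and $H^2(K^\circ)\to H^2(\del K^\circ)$ is onto.
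\end{lemma}

\begin{proof}
Make $A$ a flat K\"ahler torus, and divide $A\times\C P^1$ by $(a,\zeta)\mapsto(-a,1/\zeta)$. Let $K$ be the blow-up of the singular points, with a K\"ahler form which is unchanged away from them. Embed $A$ as $A\times\{0\}$. Then $K\setminus A$ is the resolution of the quotient of the group $A\times\C^*$ by inversion.

Inversion acts trivially on $H^2(A\times\C^*)\cong H^2(\del K^\circ)$, so these classes descend to the quotient and pull back to $K^\circ$. The quotient is $\R^{2m+2}/(\Z^{2m+1}\rtimes\{\pm1\})$. This group is generated by elements with fixed points, so the quotient is simply connected \cite{Ar}. The resolution replaces cones by simply-connected disc bundles over $\C P^m$, and does not change $\pi_1$.
\end{proof}

Suppose $A$ lies in a symplectic manifold $X$ with trivial normal bundle of real rank two. To {\it cap} $X$ along $A$ is to form the symplectic sum \cite{Go} of $X$ and $K$ along $A$. This leaves $X$ unchanged outside a small neighbourhood of $A$. By van Kampen's theorem it divides $\pi_1(X)$ by the normal closure of $\pi_1(A)$. By the Mayer--Vietoris sequence, {\it every class of degree two on the complement of that neighbourhood extends over the capped manifold}.

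\subsection{Gompf's Tori}
The next lemma is a variant of the construction in \cite{Go}. Let $G$ be finitely presented and let $g_1,\dots,g_{2m}\in G$, with $m\ge0$. Take a closed oriented surface $F$ of large genus $g\ge m+2$, a point $p\in F$, and standard free generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(F\setminus p)$. Choose a surjection $\Phi:\pi_1(F\setminus p)\to G$ with
$$\Phi(a_i)=g_{2i-1},\quad\Phi(b_i)=g_{2i}\quad(i\le m),\qquad\Phi(b_i)=1\quad(i>m),\qquad\Phi(a_g)=1.$$
If $m=0$, then $\Phi$ factors through $\pi_1(F)$.

\begin{lemma}\label{tori}
There are a symplectic form $\omega$ on $F\times T^2$ and disjoint symplectic tori $\tau_i$ with trivial normal bundles such that:
\begin{enumerate}
\item $\{p\}\times T^2$ and $F\times\{0\}$ are symplectic and miss the $\tau_i$;
\item $\Phi$ identifies the quotient of $\pi_1((F\setminus p)\times T^2)$ by the $\pi_1(\tau_i)$ with $G$;
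\item if $m=0$, the same holds for $\pi_1(F\times(T^2\setminus0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\Phi$ is normally generated by $a_g$, $b_g$ and finitely many words $\gamma_1=b_{g-1},\gamma_2,\dots$ in the other generators. Multiplying by powers of $\gamma_1$, we may assume that $b_{g-1}$ has exponent sum $1$ in each $\gamma_i$. Represent $a_g$ and $b_g$ by simple loops in the last handle, and the $\gamma_i$ by immersed loops outside it, all avoiding $p$. Choose closed $1$-forms $\xi$ with period $1$ on every $\gamma_i$, and $\zeta$ with period $1$ on $a_g$ and $b_g$. For coordinates $(x,y)$ on $T^2=\R^2/\Z^2$ and small $\e>0$, put
$$\omega=\omega_F+dx\wedge dy+\e(\xi\wedge dy+\zeta\wedge dx).$$
Consider the tori
\begin{align*}
(t,y)&\mapsto\Big(\gamma_i(t),\ \tfrac12+\e\big(t-\textstyle\int_0^t\gamma_i^*\xi\big),\ y\Big),\\
(t,x)&\mapsto\Big(\gamma(t),\ x,\ c-\e\big(t-\textstyle\int_0^t\gamma^*\zeta\big)\Big),\qquad(\gamma,c)=(a_g,\tfrac13),\ (b_g,\tfrac23).
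\end{align*}
The form $\omega$ pulls back to $\e\,dt\wedge dy$ and $\e\,dt\wedge dx$, so they are symplectic. Each is the product of a curve in $F\times S^1$ with a circle, and so has trivial normal bundle. A $C^1$-small perturbation of the curves in the first family makes all the tori embedded and disjoint. They miss $\{p\}\times T^2$ and $F\times\{0\}$. Killing their loops kills exactly the $\gamma_i$, $a_g$, $b_g$ and the two circles of $T^2$.
\end{proof}

\section{Examples in Dimension Four}\label{dimfour}

By Theorem \ref{C} (1), a compact $4$-manifold satisfying the $dd^{\J}$-lemma has even $b_1$. So only the existence statements remain.

\begin{proof}[Proof of Theorem \ref{A} for $n=2$]
Let $b_1(G)=2m$ and choose $g_1,\dots,g_{2m}$ giving a basis of $H_1(G;\R)$. Cap $F\times T^2$ along the tori of Lemma \ref{tori}, and let $W$ be the complement of a standard neighbourhood of $\{p\}\times T^2$. Then $\pi_1(W)=G$. On $\del W=S^1\times T^2$ the kernel of $\omega$ is tangent to the meridian $S^1$. The meridian is a product of commutators in $G$, and the loops of $T^2$, pushed off with the product framing, are trivial. So $H^1(W)\to H^1(\del W)$ is zero, and by duality $H^2(W)\to H^2(\del W)$ is onto.

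Let $M$ be the filling of $W$ along a circle of $T^2$. Then $\pi_1(M)=G$ and $H^1_!=\operatorname{Hom}(G,\C)$. Through $\Phi$, two such classes $\alpha,\beta$ give classes on $F$, and hence on $F\times T^2$. These vanish on the $\tau_i$ and on $\{p\}\times T^2$, so they have representatives supported in the part of $F\times T^2$ that we did not change. Therefore
$$\int_W\alpha\wedge\beta\wedge\omega=\int_F\alpha\wedge\beta=\sum_{i=1}^m\big(\alpha(g_{2i-1})\beta(g_{2i})-\alpha(g_{2i})\beta(g_{2i-1})\big).$$
This form is nondegenerate, and Corollary \ref{four} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (2)]
A $4$-dimensional nilmanifold with even $b_1$ is either a torus, which is K\"ahler, or has $b_1=2$ and Lie algebra $(0,0,12,13)$, in the notation of \cite{C1}. Let $M$ be of the second kind. It is an affine $T^2$-bundle over $T^2$ with nontrivial unipotent monodromy.

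Let $W\to\Sigma$ be its restriction to the complement of an open disc. Since $\Sigma$ retracts onto a graph, the structure group reduces to $SL(2,\Z)$. So the area forms of fibre and base add up to a symplectic form $\omega$ on $W$. On $\del W=T^3$ its kernel is spanned by the boundary $\mu$ of the zero section. We have $b_1(W)=3$, and the map $H_1(\del W;\R)\to H_1(W;\R)$ has rank one and kills $\mu$.

We recover $M$ by attaching $D^2\times T^2$ so that some primitive class $\lambda$ bounds, and the result depends only on $\lambda$. As $b_1(M)=2$, the class $\lambda$ is nonzero in $H_1(W;\R)$. In particular $\lambda\notin\R\mu$, and we can choose the coordinates in Lemma \ref{filling} so that $\del_u$ and $\del_v$ span the kernel of the map above. Then $\cL^1=\C\,d\theta$, and by duality $d\theta\wedge dv\in\cL$. Hence $M$ is the filling of $W$ along $\lambda$.

Finally, $H^1_!=H^1(\Sigma)$, and $\int\alpha\wedge\beta\wedge\omega$ is the intersection form of $\Sigma$ times the area of the fibre. So Corollary \ref{four} applies. By Remark \ref{products}, the nilmanifolds $M\times T^{2k}$ give the examples in higher dimensions.
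\end{proof}

\section{Examples in Dimension Six}\label{dimsix}

If $b_1(G)$ is odd, $H^1(G)$ carries no nondegenerate skew form. We therefore arrange for $D$ to detect all of $H^1(G)$, so that $H^1_!=0$. The work is then in obtaining \eqref{lagrangian}.

\begin{proof}[Proof of Theorem \ref{A} for $n\ge3$]
By Remark \ref{products}, applied to $\C P^{n-3}$, we may take $n=3$. Use Lemma \ref{tori} with $m=0$. Let $A\subset H^1(F)$ be the image of $H^1(G)$ and let $S\subset H^1(F)$ be its orthogonal for the intersection form. Then $S$ is a Lefschetz subspace of $H(F)$, and $S^\perp=\C\oplus A\oplus\C\,\omega_F$.

\smallskip
{\it Step 1: a block with fundamental group $G$.} Let $T'$ be a $2$-torus of area $4\pi^2$. Cap $T'\times F\times T^2$ along the $4$-tori $T'\times\tau_i$, and call the result $Q$. Let $Q^\circ$ be the complement in $Q$ of a neighbourhood of $T'\times F\times\{0\}$, so that $\del Q^\circ=T'\times F\times S^1$. By Lemma \ref{tori} (3), $\pi_1(Q^\circ)=G$. The loops of $T'$ and $S^1$ die in $Q^\circ$, and $\pi_1(F)$ maps by $\Phi$. Writing $\psi$ for the angle on $S^1$, we claim that
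\begin{equation}\label{extend}
H^2(T'\times F)\oplus(d\psi\wedge S)\quad\text{extends over }Q^\circ.
\end{equation}

Let $E'$ be the complement in $F\times T^2$ of neighbourhoods of $F\times\{0\}$ and of the $\tau_i$. Classes of degree two extend over the caps, so it is enough to extend over $T'\times E'$. This is clear for $H^2(T'\times F)$. For $d\psi\wedge S$, let $E^\circ\supset E'$ be the $4$-manifold obtained by capping along the $\tau_i$. It has fundamental group $G$, so the image of $H^1(E^\circ)$ in $H^1(F\times S^1)$ is $A$. By duality $d\psi\wedge S$ extends over $E^\circ$, and hence over $E'$.

\smallskip
{\it Step 2: the manifold $W$.} Let $Z$ be the $4$-manifold $K^\circ$ of Lemma \ref{kummer} for the torus $T'$. On a collar of $\del Z=T^3$ its symplectic form is $ds\wedge dv+d\theta\wedge du$, with $\theta,u,v$ of period $2\pi$. For small $0<s_1<s_2<s_3$ consider
$$T_1=\{s=s_1,\ v=0\},\qquad T_2=\{s=s_2,\ v=\theta\},\qquad T_3=\{s=s_3,\ v=u\}.$$
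These are disjoint symplectic tori of area $4\pi^2$ with trivial normal bundles. Let $Z'$ be the complement of small tubular neighbourhoods of them. The cylinder swept out by moving $T_j$ to $s=0$ gives a relative $3$-cycle in $Z'$. The dual classes restrict on $\del Z$ to nonzero multiples of $dv$, $dv-d\theta$ and $dv-du$. So $H^1(Z')\to H^1(T^3)$ is onto.

Let $W$ be the symplectic sum of $Z\times F$ with three copies of $Q$ along the $T_j\times F$. It is the union of $Z'\times F$ and three copies of $Q^\circ$, and $\del W=T^3\times F$. As $Z$ is simply connected, $\pi_1(Z')$ is normally generated by the meridians of the $T_j$. By van Kampen's theorem $\pi_1(W)=G$, the loops of $T^3$ die in $W$, and $\pi_1(F)$ maps onto $G$ by $\Phi$. Consequently
$$H^1_!(W)=0\qquad\text{and}\qquad A\subset\cL.$$

Consider on $Z'\times F$ the class $\omega_F$, the classes coming from $H^2(Z)$, and those in $H^1(Z')\wedge S$. On each $\del Q^\circ$ they lie in the space \eqref{extend}, so they extend over $W$. Since $H^2(Z)\to H^2(T^3)$ is onto, $\cL$ contains $\omega_F$, $H^2(T^3)$ and $H^1(T^3)\wedge S$. It is a subalgebra containing $A$, so \eqref{lagrangian} holds.

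\smallskip
{\it Step 3: the Lefschetz property.} It remains to make the form $q(x,y)=\int x\wedge y\wedge\omega$ on $H^2_!(W;\R)$ nondegenerate. We adapt \cite[Section 6.2]{C1}. Suppose $x_0\ne0$ lies in its radical. Both $x_0$ and $[\omega]$ are nonzero in $H^2(W;\R)$, so there is a closed connected oriented surface $C$ embedded in the interior of $W$ with $x_0(C)\ne0$ and $\omega(C)>0$.

We may take $C$ symplectic (compare \cite{Li}). Indeed, Gromov's theorem \cite[12.1.1]{EM} says that an embedding of codimension at least four between symplectic manifolds is isotopic to a symplectic one if it respects the classes of the forms and its differential is homotopic, through monomorphisms, to a symplectic one. Give $C$ an area form of total area $\omega(C)$. A symplectic monomorphism $TC\to TW|_C$ exists because $S^5$ is $4$-connected. It is homotopic to the differential because the Stiefel manifold $V_2(\R^6)$ is $3$-connected.

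Blow up $C$ \cite{Mc}. The new symplectic class is $[\omega]-\e e$, where $e$ is the exceptional class and $\e>0$ is small, and $H^2_!$ becomes $H^2_!\oplus\R e$. For $x,y$ in the first summand the new form is
$$\tilde q(x,y)=q(x,y),\qquad\tilde q(x,e)=\e\,x(C),\qquad\tilde q(e,e)=-\omega(C)+O(\e).$$
On the orthogonal of $e$ it is therefore equivalent to $q(x,y)+c\,x(C)y(C)$, with $c\ne0$. Pairing with $x_0$, we see that its radical consists of the $x$ in the radical of $q$ with $x(C)=0$. So the dimension of the radical has dropped by one.

Blowing up does not affect $\del W$, $\pi_1(W)$, $H^1_!$ or \eqref{lagrangian}. After finitely many blow-ups $H_!(W)$ is Lefschetz with centre $3$. As $d\theta\wedge dv\in\cL$, we can fill $W$ along the $\theta$-circle. The filling has fundamental group $G$, and it satisfies the $dd^{\J}$-lemma by Corollary \ref{higher} and Theorem \ref{criterion}.
\end{proof}

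\section{Odd Betti Numbers}\label{betti}

\begin{proof}[Proof of Theorem \ref{C} (2)]
Encode the prescribed parities in the palindromic polynomial $P(x)=\sum b_{2j+1}x^j\in\mathbb F_2[x]$ of degree $n-1$, with middle coefficient zero if $n$ is odd. The hypotheses give $P(0)=1$ and $P(1)=P'(1)=0$. So $P=(1+x^2)P_1$, where $P_1$ is palindromic of degree $m=n-3$ and $P_1(0)=1$.

Blowing up $\C P^m$ along a linear $\C P^d$, with $2d\le m-2$, adds
$$B_d=(1+\dots+x^d)(x+\dots+x^{m-d-1})$$
to $\sum b_{2j}x^j$. With $B_{-1}=0$, the differences $B_d-B_{d-1}=x^{d+1}+\dots+x^{m-d-1}$ span the polynomials which are symmetric about $m/2$ and have no constant term. Hence some blow-up $X$ of $\C P^m$ along disjoint linear subspaces has $\sum b_{2j}x^j\equiv P_1$, and it has no odd cohomology. The $6$-manifold $M$ of Section \ref{dimsix} with $G=\Z$ has polynomial $1+x^2$. By Remark \ref{products}, $M\times X$ is the required example.
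\end{proof}

For the simply-connected example we embed and blow up, as in \cite{Mc} and \cite[Section 6.4]{C1}, but relative to the boundary.

\begin{proof}[Proof of Theorem \ref{C} (3)]
{\it Step 1: the centre.} We use a simpler version of $W$ for $G=\Z$. Let $F$ be a torus, with $\Phi(a_1)$ a generator and $\Phi(b_1)=1$. In the proof of Lemma \ref{tori} use one torus from each family, over disjoint parallel copies of $b_1$. Statements (1) and (3) of that lemma still hold. Let $E$ be $F\times T^2$ capped along these tori, and take $Q=T'\times E$. Now $S=A$ is a line, and $A$ extends over $E$. So $H^2(T')$, $\omega_F$, $H^1(T')\wedge S$ and $d\psi\wedge S$ extend over $Q^\circ$. This is all that Steps 2 and 3 of Section \ref{dimsix} used of \eqref{extend}. They give $W$ with $\pi_1(W)=\Z$, with $H_!(W)$ Lefschetz, and satisfying \eqref{lagrangian}.

The projection $Z'\times F\to Z$ extends over each $T'\times E^\circ$, by mapping $E^\circ$ to a normal disc of $T_j$. So there is a smooth map $\pi:W\to Z$ which preserves interiors and is the projection near $\del W$.

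\smallskip
{\it Step 2: the embedding.} We follow Tischler \cite{Ti}. Call a form or a map on $W$ {\it basic} if near $\del W$ it is pulled back from $F$. Basic forms compute the cohomology of the finite complex obtained from $W$ by collapsing $\del W$ onto $F$. The form $\omega-\pi^*\omega_Z$ is closed and basic, and its class is a positive combination of integral classes. Hence
$$\omega-\pi^*\omega_Z=\sum c_i\,\phi_i^*\omega_{FS}+\sum df_j\wedge dh_j,$$
with $c_i>0$, basic maps $\phi_i:W\to\C P^N$ and basic functions $f_j,h_j$. Regard each $(f_j,h_j)$ as a map into a disc in a large sphere, and add enough pairs $(0,h)$ to separate points. We get a product $X$ of projective spaces and a symplectic embedding $W\subset Z\times X$, of complex codimension $c\ge2$. Near the boundary it is the product of the identity with a symplectic embedding $F\subset X$.

\smallskip
{\it Step 3: the blow-up.} Let $\tilde W$ be a small blow-up of $Z\times X$ along $W$, with all choices pulled back from $F\subset X$ near the boundary. It is simply connected. Its boundary is $T^3\times\tilde F$, where the blow-up $\tilde F$ of $X$ along $F$ has the Lefschetz property \cite[Theorem 6.3]{C1}. The decomposition
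$$H(\tilde W)=H(Z\times X)\oplus\bigoplus_{j=1}^{c-1}e^jH(W)$$
commutes with restriction to the boundary, so $\cL$ and $H_!$ decompose in the same way. It follows that \eqref{lagrangian} holds for $\tilde S=\oplus_je^jS$, whose annihilator is $H^{ev}(\tilde F)\oplus\tilde S$. The symplectic class acts on $\tilde S$ as $-\e e$, and $\tilde S$ has one generator in each odd degree from $3$ to $2c-1$. As $\dim\tilde F=2c+2$, it is a Lefschetz subspace.

We check that $H_!(\tilde W)$ is Lefschetz. Put $a=-\e e$. For a class $x$ with compact support in the interior of $W$, the integral $\int a^jx$ is zero for $0<j<c$, equals $-\e^c\int_Wx$ for $j=c$, and is $O(\e^{c+1})$ for $j>c$. Split $H_!(\tilde W)$ as the sum of $H^2_!(Z)\otimes H(X)$ and $\oplus_ja^jH_!(W)$. In each degree up to the middle one, the Lefschetz form of $\omega+a$ has matrix
$$\begin{pmatrix}q_1+O(\e^c)&O(\e^c)\\O(\e^c)&-\e^c\,(q_2+O(\e))\end{pmatrix}.$$
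Here $q_1$ and $q_2$ are Lefschetz forms of $H^2_!(Z)\otimes H(X)$ and $H_!(W)\otimes H(\C P^{c-2})$. Both are nondegenerate, so the matrix is invertible for small $\e$.

By Corollary \ref{higher} and Theorem \ref{criterion}, the filling of $\tilde W$ along the $\theta$-circle satisfies the $dd^{\J}$-lemma. It is simply connected. As a smooth manifold it is the blow-up of $\hat Z\times X$ along $M$, where $\hat Z$ and $M$ are the fillings of $Z$ and $W$. Since $\hat Z\times X$ has no odd cohomology, its third Betti number is $b_1(M)=1$.
\end{proof}

\begin{remark}
By Theorem \ref{C} (1) and Poincar\'e duality, a simply-connected example with odd $b_3$ has dimension at least ten. Our construction does not show that ten is attained. We have also not determined which nilmanifolds of dimension six or more carry a structure satisfying the $dd^{\J}$-lemma.
\end{remark}

\end{document}
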